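\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rbox}{\widehat{\Box}}

\begin{document}

\title[A short proof of the future-stability of FLRW]{A Short Proof of the
Future-Stability of the FLRW Solutions to the Euler-Einstein System with a
Positive Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Speck's theorem that the FLRW solutions on
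$[0,\infty)\times\TT$ to the Euler-Einstein system with $\Lambda>0$ and
$p=K\rho$, $0<K<1/3$, are future-stable. We keep his gauge and his regularity
assumptions, and we recover his asymptotics. In conformal time, and for suitable
unknowns, the system has only three unbounded terms. Two are linear frictions,
which can be discarded from the energy identity. The third is a forcing term,
which can be integrated directly. The theorem then follows from the standard
energy inequality for symmetrizable hyperbolic systems on a finite time interval.
\end{abstract}

\maketitle

\section{Introduction}

A self-gravitating perfect fluid with density $\rho>0$, pressure $p=K\rho$ and
future-directed unit four-velocity $u$ obeys the Euler-Einstein system
\begin{subequations}\label{E:EE}
\begin{gather}
\Ric_{\mu\nu}=\Lambda g_{\mu\nu}
 +\rho\Big((1+K)u_\mu u_\nu+\frac{1-K}{2}g_{\mu\nu}\Big),\label{E:Einstein}\\
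D_\alpha\big((\rho+p)u^\alpha u^\mu+pg^{\alpha\mu}\big)=0.\label{E:Euler}
\end{gather}
\end{subequations}
Here $D$ is the Levi-Civita connection of $g$, $\Lambda>0$ is the cosmological
constant, and $\sqrt K$ is the speed of sound. For each initial density
$\bar\rho>0$ there is an expanding Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW)
solution on $[0,\infty)\times\TT$. This article gives a short proof of the
following theorem of Speck \cite{S}.

\begin{quote}
\textbf{Main Results.} Let $\Lambda,\bar\rho>0$, $0<K<1/3$ and $N\ge3$. Let
$(\mathring g,\mathring k,\mathring p,\mathring u)$ be initial data for
\eqref{E:EE} that satisfy the constraints and are sufficiently close to the FLRW
data in $H^{N+1}\times H^N\times H^N\times H^N$. Then their maximal globally
hyperbolic development is future causally geodesically complete. In the wave
coordinates of Section \ref{SS:wave}, the rescaled metric, pressure and
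four-velocity stay close to their background values and converge as $t\to\infty$.
\end{quote}

\begin{remark}
The precise statements are Theorems \ref{T:global} and \ref{T:asymptotics}. They
concern the same modified system as \cite{S}, and they imply the global existence
and asymptotics theorems of \cite[Sections 11 and 12]{S}, including the case of
data that violate the constraints. Theorem \ref{T:global} also allows $K=1/3$, and
Theorem \ref{T:asymptotics} needs only $N\ge3$ instead of $N\geq 5$.
\end{remark}

\subsection{Comparison with previous work}

Friedrich \cite{F} proved the stability of de Sitter space by conformal methods.
Ringstr\"om \cite{R} introduced the wave gauge and the damping terms used below.
Rodnianski and Speck \cite{RS} applied them to irrotational fluids, and Speck
\cite{S} allowed vorticity. The proof in \cite{S} lists the error terms and
estimates them in a hierarchy of weighted energies. The endpoints $K=1/3$ and
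$K=0$ were treated in \cite{LV} and \cite{HS}.

The closest work, and the shortest earlier proof known to us, is Oliynyk's
\cite{O}; see also its extension \cite{LW}. We take from it the idea of rescaling
the metric conformally, so that the time interval becomes finite and the expansion
appears through singular terms of a favorable sign. Oliynyk changes the gauge,
splits the spatial metric into a densitized metric and a determinant variable, and
forms tuned first-order combinations of the remaining components. He then proves
and applies a global existence theorem for Fuchsian systems. That theorem has to
absorb singular \emph{nonlinear} terms into the dissipation, and it needs several
structural hypotheses to do so. Our proof has none of these steps. The singular
terms in our equations are linear, so they produce no singular commutators, and we
never need a spacetime integral of the dissipation.

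Changing the fluid variables to improve the singular structure is also an existing
idea. Velocity-dependent shifts of the logarithmic density appear in \cite{O2} and
\cite{FOOW}, and the transformation in \cite{FOOW} makes the symmetrizer block
diagonal up to higher order terms. Our variables are built from two classical
quantities, the conserved particle density and the canonical momentum. They make
the symmetrizer exactly block diagonal and the friction exactly linear.

\subsection{Comments on the analysis}

Let $a$ be the scale factor, $\tau\in[0,T)$ the conformal time, and
$\cH=\partial_\tau\log a$. Then $T<\infty$, but $\cH$ is not integrable. Put
$h=a^{-2}g$ and $b^\mu=h^{0\mu}+\delta^\mu_0$. We show that the equations have the
schematic form
\begin{align*}
\cP h^{jk}+2\cH\,\partial_\tau h^{jk}&=\text{regular},\\
a^{-2}\,\cP(a^2b^\mu)&=\cH\cdot\partial h^{jk}+\text{regular},\\
(\partial_\tau+M^j\partial_j)(z,v)+(1-3K)\cH\,(0,v)&=\text{regular}.
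\end{align*}
Here $\cP$ is a wave operator, $(z,v)$ are the fluid variables, and a regular term
is a smooth function of the unknowns with bounds uniform in $\tau$. The frictions
in the first and third lines have a good sign, and we drop them. The second line
is an undamped wave equation for $a^2b^\mu$. Its forcing is controlled by the
first line, because $a^{-2}\int_0^\tau a^2\cH\le1/2$. One use of Gronwall's
inequality on $[0,T)$ finishes the proof.

\subsection{Outline of the structure of the paper}

Sections \ref{S:notation} and \ref{S:FLRW} fix the notation and the background.
Section \ref{S:modified} derives the three equations above, and Section
\ref{S:energy} proves the energy inequality. Sections \ref{S:global} and
\ref{S:asymptotics} contain the two theorems. No estimate from the works cited
above is used. The outside tools are classical curvature formulas, local existence
for symmetrizable systems, and the inequalities of Appendix \ref{A:Moser}.

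\section{Notation}\label{S:notation}

Latin indices run over $1,2,3$ and refer to the standard coordinates on $\TT$.
Greek indices run over $0,\dots,3$, where $x^0=\tau$ is conformal time. An index
$t$ denotes a component in the coordinates $(t,x)$. A prime means $d/d\tau$, and
$\partial f=(\partial_0f,\dots,\partial_3f)$. Parentheses around indices denote
symmetrization. We write $\|\cdot\|_k$ for the $H^k(\TT)$ norm, summed over
components. Throughout,
\[
N\ge3,\qquad 0<K\le1/3,\qquad \sigma=1-3K\in[0,1).
\]
Constants $C$ depend only on $N,K,\Lambda,\bar\rho$ and a fixed number $c_1\ge1$.

\section{FLRW Background Solutions}\label{S:FLRW}

Let $m_{jk}$ be a constant matrix with
$c_1^{-1}\delta_{jk}\le m_{jk}\le c_1\delta_{jk}$. The FLRW solution is
$\tilde g=-dt^2+a^2m_{jk}dx^jdx^k$, $\tilde u=\partial_t$,
$\tilde\rho=\bar\rho a^{-3(1+K)}$, where
\[
a(0)=1,\qquad \omega:=\partial_ta/a=\sqrt{(\Lambda+\tilde\rho)/3}.
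\]
Put $\bar p=K\bar\rho$ and $H=\sqrt{\Lambda/3}$. Then $0\le\omega-H\le Ca^{-3}$,
so $a$ is comparable to $e^{Ht}$. Conformal time is defined by $d\tau=dt/a$ and
$\tau(0)=0$. It ranges over a finite interval $[0,T)$, and $\tilde g=a^2m$ with
$m=-d\tau^2+m_{jk}dx^jdx^k$. The function $\cH=a'/a=a\omega$ is comparable to $a$,
and
\begin{equation}\label{E:Friedmann}
3\cH^2-\Lambda a^2=a^2\tilde\rho,\qquad
\cH^2-\cH'=\tfrac{1+K}{2}a^2\tilde\rho,\qquad a^2\tilde\rho\le\bar\rho.
\end{equation}
Since $d\tau=da/(a^2\omega)$, we have
\begin{equation}\label{E:integrals}
\int_0^\tau a^s\le C_sa^{s-1}\ \ (s>1),\qquad \int_0^\tau a=t,\qquad
\int_\tau^Ta^s\le C_sa^{s-1}\ \ (s<1).
\end{equation}

\section{The Modified Euler-Einstein System}\label{S:modified}

\subsection{Wave coordinates}\label{SS:wave}

Following \cite{R,S}, define a vectorfield $Q$ and a symmetric tensor $I$ by
\[
Q=(\Box_gt+3\omega)\,\partial_t+(\Box_gx^j)\,\partial_j,\qquad
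I_{tt}=-2\omega Q^t,\quad I_{tj}=2\omega Q_j,\quad I_{jk}=0.
\]
The wave coordinate condition is $Q=0$. The \emph{modified system} consists of
\eqref{E:Euler} and
\begin{equation}\label{E:modified}
\Ric_{\mu\nu}+D_{(\mu}Q_{\nu)}+I_{\mu\nu}=\Lambda g_{\mu\nu}
 +\rho\Big((1+K)u_\mu u_\nu+\frac{1-K}{2}g_{\mu\nu}\Big).
\end{equation}
Its data are the values of $g,\partial_tg,p,u^j$ at $t=0$. The FLRW solutions
solve it with $Q=0$.

Given data $(\mathring g,\mathring k,\mathring p,\mathring u)$ for \eqref{E:EE},
we prescribe at $t=0$
\begin{equation}\label{E:data}
\begin{gathered}
g_{tt}=-1,\quad g_{tj}=0,\quad g_{jk}=\mathring g_{jk},\quad
\partial_tg_{jk}=2\mathring k_{jk},\quad p=\mathring p,\quad u^j=\mathring u^j,\\
\partial_tg_{tt}=2(3\omega-\mathring g^{jk}\mathring k_{jk}),\qquad
\partial_tg_{tj}=\mathring g^{kl}
 (\partial_k\mathring g_{lj}-\tfrac12\partial_j\mathring g_{kl}).
\end{gathered}
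\end{equation}
The second line says that $Q=0$ at $t=0$.

\subsection{The unknowns}

Set
\[
h=a^{-2}g,\qquad w=au,\qquad P=a^{3(1+K)}p=\bar p\,e^{(1+K)\zeta},\qquad
b^\mu=h^{0\mu}+\delta_0^\mu,
\]
where the third equation defines both $P$ and $\zeta$. Thus $g_{tt}=h_{00}$,
$g_{tj}=ah_{0j}$, $u^t=w^0$ and $u^j=a^{-1}w^j$. Indices other than those of
$g,u,Q$ are moved with $h$. We write $\nabla$, $\Gamma^\mu_{\alpha\beta}$ and
$R_{\mu\nu}$ for the connection, Christoffel symbols and Ricci tensor of $h$, and
we put $\Gamma^\mu=h^{\alpha\beta}\Gamma^\mu_{\alpha\beta}$ and
$\rbox=h^{\alpha\beta}\partial_\alpha\partial_\beta$. Lowering the index of
$b^\mu$ gives
\begin{equation}\label{E:lower}
h_{0\mu}+\delta^0_\mu=h_{\mu\alpha}b^\alpha .
\end{equation}

Let $\gamma=w^0$ and $V^\mu=w^\mu/\gamma$. Our fluid unknowns are
\begin{equation}\label{E:zv}
z=\zeta+\log\gamma+\tfrac12\log\frac{\det h}{\det m},\qquad v_j=\gamma^{-K}w_j.
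\end{equation}
For fixed $h$, regard $\gamma=(-h_{\alpha\beta}V^\alpha V^\beta)^{-1/2}$ as a
function of $(V^1,V^2,V^3)$. Then
\begin{equation}\label{E:Legendre}
\frac{\partial\log\gamma}{\partial V^j}=\gamma w_j,\qquad\text{and so}\qquad
v_j=\frac{\partial}{\partial V^j}\Big(-\frac{\gamma^{-1-K}}{1+K}\Big).
\end{equation}
Hence $\partial v/\partial V$ is a Hessian, and it equals $m_{jk}$ at
$(h,V)=(m,0)$. Near the background, $V$ is therefore a smooth function of $(h,v)$,
and
\[
J^{jk}=\partial V^j/\partial v_k\quad\text{is symmetric and positive definite.}
\]
In particular $(z,v)$ can replace $(P,w^j)$. We collect the unknowns in the array
\[
W=\big(h^{\mu\nu}-m^{\mu\nu},\ \partial h^{\mu\nu},\ \cH b^\mu,\ z,\ v\big),
\]
which vanishes for the background. Fix $r>0$ so small that, for $|W|\le r$, the
change of variables is valid, $h^{00}\le-1/2$, and $h^{jk}$ and $J^{jk}$ are
uniformly positive definite.

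\begin{definition}
An expression is \emph{regular} if it has the form $F(\tau,W)$, where $F$ is
smooth for $\tau\in[0,T)$ and $|W|\le r$, and $F$ and each of its $W$-derivatives
are bounded uniformly in $\tau$ and $m$. We write $A\simeq B$ if $A-B$ is regular.
\end{definition}

Sums and products of regular expressions are regular. By \eqref{E:Friedmann},
$a^2\rho$ is regular, $\cH'\simeq\cH^2$ and $\Lambda a^2\simeq3\cH^2$. The rule
that we use most often is that \emph{a factor $b^\mu$ cancels a factor $\cH$}: if
$F$ is regular, then so is $\cH b^\mu F$. By \eqref{E:lower}, the factors
$h_{00}+1$ and $h_{0j}$ have the same effect.

\subsection{Decomposition of the modified system}

Let $\cP=(h^{00})^{-1}\rbox$, and define
\[
G^0=0,\qquad G^j=-\partial_kh^{jk}+\tfrac12h^{jk}h_{il}\,\partial_kh^{il}.
\]

\begin{proposition}[\textbf{Decomposition}]\label{P:decomposition}
For $|W|\le r$, the modified system is equivalent to
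\begin{subequations}\label{E:system}
\begin{align}
\cP h^{jk}+2\cH\,\partial_0h^{jk}&=F^{jk},\label{E:A}\\
\cP(a^2b^\mu)&=a^2(2\cH G^\mu+F^\mu),\label{E:B}\\
(\partial_0+M^j\partial_j)(z,v)+\sigma\cH\,(0,v)&=F.\label{E:C}
\end{align}
\end{subequations}
The terms $F^{jk},F^\mu,F$ are regular and vanish at $W=0$. The matrices $M^j$ are
smooth functions of $(h,v)$, and the products $SM^j$ are symmetric for
\begin{equation}\label{E:S}
S=\diag\big(K,\ \gamma^{1+K}J\big).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to derive the equations modulo regular terms. These terms then vanish
at $W=0$, because the background is a solution.

\emph{Step 1: rescaling \eqref{E:modified}.} From
$\Box_gf=a^{-2}(\Box_hf+2\cH h^{0\alpha}\partial_\alpha f)$ and
$\Box_hx^\mu=-\Gamma^\mu$ we get
\[
Q=-a^{-2}Z^\mu\partial_\mu,\qquad
Z^\mu:=\Gamma^\mu-2\cH b^\mu-\cH b^0\delta^\mu_0 .
\]
Note that $Z$ is regular and $Q_\mu=-Z_\mu$. With $\phi=\log a$, the conformal
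transformation laws are
\begin{align*}
\Ric_{\mu\nu}&=R_{\mu\nu}-2\nabla_\mu\nabla_\nu\phi
 +2\partial_\mu\phi\,\partial_\nu\phi
 -(\Box_h\phi+2\nabla^\alpha\phi\,\partial_\alpha\phi)h_{\mu\nu},\\
D_{(\mu}Q_{\nu)}&=\nabla_{(\mu}Q_{\nu)}-2\partial_{(\mu}\phi\,Q_{\nu)}
 +(\nabla^\alpha\phi\,Q_\alpha)h_{\mu\nu}.
\end{align*}
We insert $d\phi=\cH\,d\tau$, $I_{00}=2\cH Z^0$ and $I_{0j}=-2\cH Z_j$. Since
$\cH\Gamma^0-3\cH^2h^{00}-3\cH^2=\cH Z^0$, the result is
\begin{align*}
\Ric_{\mu\nu}-\Lambda g_{\mu\nu}
 &\simeq R_{\mu\nu}-2\cH\nabla_\mu\nabla_\nu\tau+\cH Z^0h_{\mu\nu},\\
D_{(\mu}Q_{\nu)}+I_{\mu\nu}
 &=-\nabla_{(\mu}Z_{\nu)}-\cH Z^0h_{\mu\nu}+\cH L_{\mu\nu},
\end{align*}
where $L_{00}=2(Z_0+Z^0)=2b^\alpha Z_\alpha$, $L_{0j}=L_{j0}=-Z_j$ and $L_{jk}=0$.
The fluid term in \eqref{E:modified} is regular. So \eqref{E:modified} reads
\begin{equation}\label{E:conformal}
R^{\mu\nu}-\nabla^{(\mu}Z^{\nu)}-2\cH\nabla^\mu\nabla^\nu\tau+\cH L^{\mu\nu}\simeq0 .
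\end{equation}
Raising the indices of $L$ gives $\cH L^{00}\simeq0$, $\cH L^{jk}\simeq0$ and
$\cH L^{0j}\simeq\cH Z^j$.

\emph{Step 2: the components.} We use the classical identities
\[
R^{\mu\nu}=\tfrac12\rbox h^{\mu\nu}+\nabla^{(\mu}\Gamma^{\nu)}
 -\Gamma^\mu_{\alpha\beta}\Gamma^{\nu\alpha\beta},\qquad
\nabla^{(\mu}X^{\nu)}=h^{\alpha(\mu}\partial_\alpha X^{\nu)}
 -\tfrac12X^\alpha\partial_\alpha h^{\mu\nu}.
\]
In the first, which is Bochner's formula for the coordinate functions,
$\Gamma^\nu$ is treated as a vectorfield. We have
$\nabla^\nu\tau=b^\nu-\delta^\nu_0$ and
$\Gamma^\nu-Z^\nu=2\cH b^\nu+\cH b^0\delta_0^\nu$. The two terms
$\pm2\cH\nabla^{(\mu}b^{\nu)}$ in \eqref{E:conformal} therefore cancel, and there
remains
\[
\tfrac12\rbox h^{\mu\nu}-\cH\partial_0h^{\mu\nu}-2\cH^2\delta_0^{(\mu}b^{\nu)}
+\delta_0^{(\mu}h^{\nu)\alpha}\partial_\alpha(\cH b^0)+\cH L^{\mu\nu}\simeq0 .
\]
The last three terms are regular when both indices are spatial. The fourth term is
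$\simeq-\cH\partial_0b^0-\cH^2b^0$ in the $00$ component, and
$\simeq\frac12\cH h^{jk}\partial_kb^0$ in the $0j$ component. Moreover, the formula
$\Gamma^j=-\partial_\alpha h^{\alpha j}
+\frac12h^{j\alpha}h_{\beta\lambda}\partial_\alpha h^{\beta\lambda}$ gives
\[
\cH L^{0j}\simeq\cH Z^j\simeq
-\cH\partial_0b^j-\tfrac12\cH h^{jk}\partial_kb^0+\cH G^j-2\cH^2b^j .
\]
Altogether,
\[
\rbox h^{jk}-2\cH\partial_0h^{jk}\simeq0,\qquad
\rbox b^\mu-4\cH\partial_0b^\mu-6\cH^2b^\mu\simeq-2\cH G^\mu .
\]
The left side of the second equation is $\simeq a^{-2}\rbox(a^2b^\mu)$. Dividing
both equations by $h^{00}=-1+b^0$ yields \eqref{E:A} and \eqref{E:B}.

\emph{Step 3: the fluid.} Projecting \eqref{E:Euler} along and orthogonally to $u$
gives
\[
D_\alpha(\rho^{1/(1+K)}u^\alpha)=0,\qquad
u^\alpha D_\alpha u_\mu+K\Pi^\alpha_\mu\partial_\alpha\log\rho^{1/(1+K)}=0,
\]
where $\Pi^\alpha_\mu=\delta^\alpha_\mu+u_\mu u^\alpha
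=\delta^\alpha_\mu+w_\mu w^\alpha$. The second equation is orthogonal to $u$, so
its spatial components suffice. Now $\rho^{1/(1+K)}$ is a constant multiple of
$a^{-3}e^\zeta$, and
$u^\alpha D_\alpha u_\mu=w^\alpha\nabla_\alpha w_\mu+\Pi^\alpha_\mu\partial_\alpha\phi$.
With $\cD=V^\alpha\partial_\alpha=\partial_0+V^j\partial_j$, the two equations
become
\begin{gather}
\cD z+\partial_jV^j=0,\label{E:continuity}\\
\cD w_i+(K\cD\zeta+\sigma\cH)w_i+K\gamma^{-1}\partial_i\zeta\simeq0 .
\label{E:momentum}
\end{gather}
By \eqref{E:zv}, \eqref{E:Legendre} and \eqref{E:continuity},
\[
\cD\zeta\simeq-\partial_jV^j-\cD\log\gamma,\qquad
\partial_i\zeta\simeq\partial_iz-\gamma w_j\partial_iV^j .
\]
Also $\cD w_i-Kw_i\cD\log\gamma=\gamma^K\cD v_i$. Hence \eqref{E:momentum},
divided by $\gamma^K$, is
\[
\cD v_i+\sigma\cH v_i+K\gamma^{-1-K}\partial_iz
 -K(v_i\partial_jV^j+v_j\partial_iV^j)\simeq0 .
\]
Since $\partial_iV^j\simeq J^{jk}\partial_iv_k$, this equation and
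\eqref{E:continuity} have the form \eqref{E:C}, with
\[
\xi_jM^j=\xi_jV^j\,\mathrm{Id}+
\begin{pmatrix}0&\xi^\top J\\
K\gamma^{-1-K}\xi&-K(v\xi^\top+\xi v^\top)J\end{pmatrix}.
\]
Multiplying on the left by \eqref{E:S} gives a symmetric matrix.
\end{proof}

\subsection{Local existence and the continuation principle}\label{SS:local}

Write $\cP=\partial_0^2+2\beta^j\partial_j\partial_0-c^{jk}\partial_j\partial_k$,
where $\beta^j=h^{0j}/h^{00}$ and $c^{jk}=-h^{jk}/h^{00}$. An equation
$\cP\psi+\lambda\cH\partial_0\psi=f$ is a first-order system for
$(\psi_j,\psi_0)=(\partial_j\psi,\partial_0\psi)$:
\begin{equation}\label{E:firstorder}
\partial_0\psi_j-\partial_j\psi_0=0,\qquad
\partial_0\psi_0+2\beta^j\partial_j\psi_0-c^{jk}\partial_j\psi_k+\lambda\cH\psi_0=f .
\end{equation}
It is symmetrized by $\diag(c^{jk},1)$. If we add the equation
$\partial_0\psi=\psi_0$, it propagates the relation $\psi_j=\partial_j\psi$.

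The modified system is thus a symmetrizable quasilinear system for
$Y=(h^{\mu\nu},\partial h^{\mu\nu},z,v)$. Its coefficients are smooth for $\tau<T$
and $Y$ in the open set $\mathcal O$ where $|(h^{\mu\nu}-m^{\mu\nu},v)|<r$. The
classical local theory of such systems (\cite[Chapter 2]{M},
\cite[Chapter 16]{T}) states the following. Data in $H^N$ with values in
$\mathcal O$ launch a unique solution $Y\in C^0H^N\cap C^1H^{N-1}$ on a maximal
interval $[0,T_*)$. If $T_*<T$, then $\|Y\|_N$ is unbounded or $Y$ leaves every
compact subset of $\mathcal O$. By Sobolev embedding, $g\in C^2$ and
$p,u\in C^1$.

\subsection{Preservation of the wave coordinate condition}\label{SS:preservation}

We recall Choquet-Bruhat's argument \cite{CB}. Suppose that the data are given by
\eqref{E:data} and satisfy the constraints. Put
$E_{\mu\nu}=D_{(\mu}Q_{\nu)}+I_{\mu\nu}$ and
$\bar E=E-\frac12(\mathrm{tr}_gE)g$. By \eqref{E:modified}, the constraints say
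that $\bar E_{t\nu}=0$ at $t=0$. There $Q=0$, so
$\bar E_{t\nu}=\frac12\partial_tQ_\nu$. The Bianchi identity and \eqref{E:Euler}
give $D^\mu\bar E_{\mu\nu}=0$ in the sense of distributions. This is a linear
homogeneous wave equation for $Q\in C^0H^3\cap C^1H^2$, with $C^1$ principal
coefficients, continuous lower order coefficients and zero data. Hence $Q\equiv0$,
and the solution satisfies \eqref{E:EE}.

\section{Norms and Energies}\label{S:energy}

We measure the distance from the FLRW family by
\[
\cS_N=\|\partial h_{\mu\nu}\|_N+a\|h_{0\mu}+\delta^0_\mu\|_N
+\|P-\bar p\|_N+\|w^j\|_N+a^\sigma\|w^j\|_{N-1}.
\]

\begin{remark}\label{R:norms}
The norm $\mathbf S_N$ of \cite{S} involves a small exponent $q\le\sigma$.
Substituting $\partial_t=a^{-1}\partial_0$ and $g_{tj}=ah_{0j}$ in its definition
shows that $\mathbf S_N(t)\le C\cS_N(t)$ and $\cS_N(0)\le C\mathbf S_N(0)$. For the
data \eqref{E:data}, $\cS_N(0)$ is at most a constant times
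\[
\|\mathring g_{jk}-\delta_{jk}\|_{N+1}+\|\mathring k_{jk}-\omega(0)\delta_{jk}\|_N
+\|\mathring p-\bar p\|_N+\|\mathring u^j\|_N,
\]
provided that this sum is small.
\end{remark}

The next lemma is the only energy estimate that we need.

\begin{lemma}[\textbf{Friction can be discarded}]\label{L:energy}
Let $\lambda\ge0$, and let $U=(U_1,U_2)\in C^0H^N\cap C^1H^{N-1}$ solve
\[
\partial_0U+M^j\partial_jU+\lambda\cH\,(0,U_2)=f
\]
on an interval $[0,T_1)\subset[0,T)$, where $M^j,f\in C^0H^N$. Let
$S=\diag(S_1,S_2)$ be a symmetric $C^1$ matrix such that each $SM^j$ is symmetric
and
\begin{gather}
C_0^{-1}\le S\le C_0,\qquad \|M^j\|_N+\|\partial_jS\|_{L^\infty}\le C_0,\notag\\
\partial_0S\le C_0+2\lambda\cH\,\diag(0,S_2).\label{E:sign}
\end{gather}
Then, with $C$ depending only on $C_0$, $N$ and $T$,
\[
\|U(\tau)\|_N\le C\Big(\|U(0)\|_N+\int_0^\tau\|f\|_N\Big).
\]
\end{lemma}

\begin{proof}
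Let $\partial^A$ be a spatial derivative of order at most $N$. It commutes with
the friction term. So $U_A=\partial^AU$ solves the same equation, with source
$f_A=\partial^Af+[M^j,\partial^A]\partial_jU$. By \eqref{E:commutator},
$\|f_A\|_{L^2}\le\|f\|_N+C\|U\|_N$. Put
$\mathcal E^2=\sum_A\int_{\TT}U_A\cdot SU_A$, which is comparable to $\|U\|_N^2$.
Integration by parts, justified at top order by the usual mollification, gives
\[
\frac{d\mathcal E^2}{d\tau}=\sum_A\int_{\TT}
U_A\cdot\big(\partial_0S-2\lambda\cH\,\diag(0,S_2)+\partial_j(SM^j)\big)U_A
+2U_A\cdot Sf_A .
\]
By \eqref{E:sign}, the right side is at most
$C\mathcal E^2+C\mathcal E\|f\|_N$. Since $T<\infty$, Gronwall's inequality gives
the claim.
\end{proof}

\section{Global Existence and Future Causal Geodesic Completeness}\label{S:global}

\begin{theorem}[\textbf{Future-stability}]\label{T:global}
Let $\Lambda,\bar\rho>0$, $0<K\le1/3$, $N\ge3$ and $c_1\ge1$. There are constants
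$\epsilon_0,C>0$ with the following property. Suppose that data for the modified
system satisfy $c_1^{-1}\delta_{jk}\le g_{jk}|_{t=0}\le c_1\delta_{jk}$ and
$\cS_N(0)\le\epsilon_0$. Then they launch a unique classical solution on
$[0,\infty)\times\TT$. This solution has $p>0$, satisfies
\[
\cS_N(t)\le C\,\cS_N(0)\qquad\text{for all }t\ge0,
\]
and is future causally geodesically complete.

If the data arise through \eqref{E:data} from a solution of the constraints, then
the solution satisfies \eqref{E:EE}, and it is the whole future of the initial
slice in the maximal globally hyperbolic development.
\end{theorem}

\begin{proof}
Put $\epsilon=\cS_N(0)$, and let $m_{jk}$ be the average of $g_{jk}|_{t=0}$ over
$\TT$. Poincar\'e's inequality and \eqref{E:Moser} give $\|W(0)\|_N\le C\epsilon$.

\emph{Step 1: the a priori estimate.} Suppose that $\|W\|_N\le\delta$ on
$[0,T_1)$. Here $\delta$ is a small constant, independent of $\epsilon$, which in
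particular ensures $|W|\le r/2$. By \eqref{E:Moser}, the terms $F^{jk},F^\mu,F$ in
\eqref{E:system} are bounded in $H^N$ by $C\|W\|_N$. We claim that
\begin{equation}\label{E:claim}
\|W(\tau)\|_N\le C\cN(\tau),\qquad\text{where}\quad
\cN(\tau)=\|W(0)\|_N+\int_0^\tau\|W\|_N .
\end{equation}
Note that $\cN$ is nondecreasing. We apply Lemma \ref{L:energy} to the three
equations in turn. For the wave equations we use the form \eqref{E:firstorder}.
Its symmetrizer depends only on $h$, so $\partial_0S$ is bounded and
\eqref{E:sign} holds.

Equation \eqref{E:A}, with $\lambda=2$, gives
$\|\partial h^{jk}\|_N\le C\cN$. Hence $\|G^\mu\|_N\le C\cN$.

Equation \eqref{E:B}, with $\lambda=0$, then gives
\[
\|\partial(a^2b)\|_N\le C\|W(0)\|_N+C\int_0^\tau a^2\big(\cH\cN+\|W\|_N\big)
\le Ca^2\cN,
\]
because $2a^2\cH=(a^2)'$. Integrating once more and using \eqref{E:integrals}, we
get $\|a^2b\|_N\le Ca\cN$. Therefore $\|\cH b\|_N+\|\partial b\|_N\le C\cN$.

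For \eqref{E:C} we take $\lambda=\sigma$ and the symmetrizer \eqref{E:S}. Its
first block is constant, and its second block $S_2$ is a function of $(h,v)$. By
\eqref{E:C} and Sobolev embedding, $|\partial_0v+\sigma\cH v|\le C$. Hence, if
$\delta$ is small,
\[
\partial_0S_2\le C+C\sigma\cH|v|\le C+2\sigma\cH S_2 .
\]
This is \eqref{E:sign}, and so $\|(z,v)\|_N\le C\cN$.

Finally, $\|h^{\mu\nu}-m^{\mu\nu}\|_N\le\cN$ by integration in $\tau$. This proves
\eqref{E:claim}. Gronwall's inequality now gives
\begin{equation}\label{E:Wbound}
\|W(\tau)\|_N\le Ce^{CT}\|W(0)\|_N\le C_*\epsilon .
\end{equation}

\emph{Step 2: global existence.} Choose $\epsilon_0$ with
$C_*\epsilon_0\le\delta/2$. By continuity, \eqref{E:Wbound} holds on the maximal
interval of existence. By Section \ref{SS:local}, that interval is $[0,T)$, which
corresponds to $t\in[0,\infty)$. The pressure is positive because $\zeta$ is
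finite.

By \eqref{E:lower} and \eqref{E:Moser}, the bound \eqref{E:Wbound} controls the
first four terms of $\cS_N$. For the last term, \eqref{E:C} gives
\begin{equation}\label{E:vdecay}
\|\partial_0(a^\sigma v)\|_{N-1}\le C\epsilon a^\sigma .
\end{equation}
The right side is integrable, since $\sigma<1$. So
$\|v\|_{N-1}\le C\epsilon a^{-\sigma}$. The identity
\begin{equation}\label{E:w}
w^j=\gamma^Kh^{jk}v_k+b^jw_0
\end{equation}
then gives $\|w^j\|_{N-1}\le C\epsilon a^{-\sigma}$. Thus $\cS_N(t)\le C\epsilon$.

\emph{Step 3: completeness.} Let $x(s)$ be an affinely parametrized
future-directed causal geodesic of $g$, and let a dot denote $d/ds$. Causality
gives $\dot\tau>0$ and $|\dot x^j|\le C\dot\tau$. The reverse Cauchy-Schwarz
inequality for $\nabla\tau$ and $\dot x$ gives
$h^{00}h(\dot x,\dot x)\le\dot\tau^2$. The Christoffel symbols of $h$ are bounded
by \eqref{E:Wbound}. So the geodesic equation of $g=a^2h$ yields
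\[
\ddot\tau=-\Gamma^0_{\alpha\beta}\dot x^\alpha\dot x^\beta-2\cH\dot\tau^2
+\cH h^{00}h(\dot x,\dot x)\le(C-\cH)\dot\tau^2 .
\]
Thus $e^{-C\tau}a\dot\tau$ is nonincreasing, and $\dot t=a\dot\tau$ is bounded. On
a bounded interval of $s$, the pair $(x,\dot x)$ therefore stays in a compact set.
Hence the geodesic extends to all larger $s$.

\emph{Step 4: the unmodified system.} If the constraints hold, the solution
satisfies \eqref{E:EE} by Section \ref{SS:preservation}. It is globally
hyperbolic, since $t$ is a time function with compact level sets. In the maximal
development, any point to the future of the initial slice is reached from that
slice by a causal geodesic. By Step 3, this geodesic stays in
$[0,\infty)\times\TT$.
\end{proof}

Together with Remark \ref{R:norms}, this proves the Main Results except for the
convergence statement.

\section{Asymptotics}\label{S:asymptotics}

Write $O_k(f)$ for a quantity whose $H^k$ norm is at most $C\epsilon f$, where
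$\epsilon=\cS_N(0)$. Let $\ell=1+t$, and let $k_{ij}$ be the second fundamental
form of the slices of constant $t$.

\begin{theorem}[\textbf{Asymptotics}]\label{T:asymptotics}
Assume the hypotheses of Theorem \ref{T:global}, with $K<1/3$. Then there are a
Riemannian metric $g^\infty_{jk}=g_{jk}|_{t=0}+O_N(1)$ and functions
$u^j_\infty=O_{N-1}(1)$ and $P_\infty=\bar p+O_{N-1}(1)$ on $\TT$ such that the
following hold. Here $G^j_\infty$ denotes the contracted Christoffel symbols of
$g^\infty$.
\begin{enumerate}
\item $a^{-2}g_{jk}-g^\infty_{jk}$, $a^2g^{jk}-g_\infty^{jk}$ and their
$t$-derivatives are $O_N(a^{-1})$ and $O_{N-1}(a^{-2})$.
\item $g_{tt}+1=O_{N-1}(\ell a^{-2})$ and
$(\partial_t+2\omega)(g_{tt}+1)=O_{N-1}(a^{-2})$, and likewise for $g^{tt}$.
\item $g_{tj}-H^{-1}g^\infty_{jk}G^k_\infty$, $a^2g^{tj}-H^{-1}G^j_\infty$ and
their $t$-derivatives are $O_{N-1}(\ell a^{-1})$.
\item $a^{-2}k_{ij}-\omega g^\infty_{ij}=O_{N-1}(\ell a^{-2})$.
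\item $u^t-1$ is $O_N(a^{-\sigma})$ and $O_{N-1}(a^{-2\sigma})$, and
$a^{1+\sigma}u^j-u^j_\infty=O_{N-1}(a^{\sigma-1}+a^{-2\sigma})$.
\item $P-P_\infty$ is $O_{N-1}(a^{-1}+a^{-2\sigma})$ and $O_{N-2}(a^{-2\sigma})$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{E:Wbound}, spatial derivatives of $W$ are $O_{N-1}(1)$. We may therefore
treat \eqref{E:system} as a system of ODEs in $H^{N-1}$ and integrate it using
\eqref{E:integrals}.

\emph{The metric.} Equation \eqref{E:A} gives
$\partial_0(a^2\partial_0h^{jk})=O_{N-1}(a^2)$. So $\partial_0h^{jk}$ is
$O_{N-1}(a^{-1})$ as well as $O_N(1)$. Hence $h^{jk}=a^2g^{jk}$ has a limit
$g_\infty^{jk}$ and satisfies (1). It follows that
$G^\mu=G^\mu_\infty+O_{N-1}(a^{-1})$, where $G^0_\infty=0$.

Equation \eqref{E:B} now gives
$\partial_0^2(a^2b^\mu)=(a^2)'G^\mu_\infty+O_{N-1}(a^2)$. Since
$\int_0^\tau a^2=\int_1^a da/\omega$ differs from $a/H$ by a bounded amount, two
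integrations give
\[
\partial_0(a^2b^\mu)=a^2G^\mu_\infty+O_{N-1}(a),\qquad
a^2b^\mu=H^{-1}aG^\mu_\infty+O_{N-1}(\ell).
\]
As $g^{tt}+1=b^0$, $a^2g^{tj}=ab^j$ and $\partial_t=a^{-1}\partial_0$, this proves
(2) and (3) for the inverse metric.

Up to errors quadratic in $b$, we have $h_{00}+1=-b^0$, $h_{0j}=h_{jk}b^k$ and
$(h_{jk})=(h^{jk})^{-1}$. Since $b$ and $\partial_th$ are $O_N(a^{-1})$, these
errors and their $t$-derivatives are $O_N(a^{-2})$. This gives the rest of
(1)--(3). Item (4) follows from $g_{tj}=O_N(1)$ and
$2k_{ij}=(-g^{tt})^{1/2}(\partial_tg_{ij}-2\underline D_{(i}g_{j)t})$, where
$\underline D$ is the connection of $g_{ij}$.

\emph{The fluid.} By \eqref{E:vdecay},
$a^\sigma v=v^\infty+O_{N-1}(a^{\sigma-1})$ for some $v^\infty=O_{N-1}(1)$. Let
$\underline h^{jk}$ be the inverse of the matrix $(h_{jk})$. The normalization of
$w$ reads
\[
\gamma^2-1=-b^0-h^{00}\gamma^{2K}\underline h^{jk}v_jv_k .
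\]
With \eqref{E:product}, this gives the bounds for $u^t=\gamma$. Then \eqref{E:w}
gives the rest of (5), with $u^j_\infty=g_\infty^{jk}v^\infty_k$.

The velocity $V^j=w^j/\gamma$ is $O_N(1)$ and $O_{N-1}(a^{-\sigma})$. By
\eqref{E:continuity}, $\partial_0z$ is therefore $O_{N-1}(1)$ and
$O_{N-2}(a^{-\sigma})$. So $z$ has a limit $z_\infty$, and $z-z_\infty$ is
$O_{N-1}(a^{-1})$ and $O_{N-2}(a^{-1-\sigma})$. Also
$\det h=\det(h_{jk})/h^{00}=-\det g^\infty+O_{N-1}(\ell a^{-2})$. Solving
\eqref{E:zv} for $\zeta$ and using $P=\bar pe^{(1+K)\zeta}$, we obtain (6).
\end{proof}

\appendix
\section{Sobolev-Moser Inequalities}\label{A:Moser}

The following standard facts on $\TT$ can be found in \cite[Chapter 2]{M} and
\cite[Chapter 13]{T}. We have $H^2\subset C^0$, and for $k\ge2$,
\begin{equation}\label{E:product}
\|f_1f_2\|_k\le C\big(\|f_1\|_{L^\infty}\|f_2\|_k+\|f_2\|_{L^\infty}\|f_1\|_k\big),
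\qquad \|f_1f_2\|_{k-1}\le C\|f_1\|_k\|f_2\|_{k-1}.
\end{equation}
If $\Phi$ is smooth on a closed ball about $0$ that contains the range of $f$, and
$\Phi(0)=0$, then
\begin{equation}\label{E:Moser}
\|\Phi(f)\|_k\le C\|f\|_k ,
\end{equation}
where $C$ depends only on $k$, the ball and the $C^{k}$ norm of $\Phi$. If
$N\ge3$ and $\partial^A$ is a spatial derivative of order at most $N$, then
\begin{equation}\label{E:commutator}
\|\partial^A(f_1f_2)-f_1\partial^Af_2\|_{L^2}\le C\|f_1\|_N\|f_2\|_{N-1}.
\end{equation}

\end{document}
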